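\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\eps{{\varepsilon}}

\begin{document}

\title{K-theory of $L^p$ group algebras without the assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liao and Yu showed that the K-theory of the reduced $L^p$ group algebra does not depend on $p$ for semi-simple groups, their cocompact lattices with property RD, hyperbolic groups and groups of polynomial growth. We give a direct proof, which uses neither KK-theory nor an assembly map. The inverse of the comparison map is the index of a weighted chain complex.
\end{abstract}

\section{Introduction}

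For a locally compact group $G$ and $p\in[1,\infty]$, write $B^p_r(G)$ for the closure of $C_c(G)$, acting by left convolution, in $B(L^p(G))$. These algebras join $L^1(G)=B^1_r(G)$, the subject of Bost's conjecture, to $C^*_r(G)=B^2_r(G)$, the subject of the Baum--Connes conjecture. Our purpose is to give a direct proof of the main result of Liao and Yu \cite[Theorem 1.5]{LY}, in the following form.

\begin{thm}\label{main}
Suppose that $G$ is
\\- a semi-simple group over a local field, or
\\- a cocompact lattice with property RD in such a group, or
\\- a hyperbolic group, or
\\- a finitely generated group of polynomial growth.
\\Then $L^1(G)\to B^p_r(G)$ induces an isomorphism in K-theory for every $p\in[1,\infty]$. In particular $K_*(B^p_r(G))$ is independent of $p$.
\end{thm}

As usual, a semi-simple group is the group of rational points of a connected semi-simple algebraic group, or a connected real semi-simple Lie group with finite centre. Property RD means that there is a polynomial $P\geq1$ with $\|f\|_{B^2_r}\leq P(R)\|f\|_{L^2}$ for all $f$ supported in the word ball of radius $R$.

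The proof in \cite{LY} constructs spectrally invariant subalgebras and applies to them Lafforgue's theorem that the assembly map of an unconditional completion is bijective \cite{L02}. Most of the work lies in that theorem. It requires Banach KK-theory, the Dirac--dual Dirac constructions of Kasparov and Skandalis \cite{K88,KS91,KS03}, and a homotopy from their element $\gamma$ to $1$. For hyperbolic groups one adds the metric of Mineyev and Yu \cite{MY}. The recent work of Ma, Tiwari and Yu on lattices \cite{MTY} also relies on Lafforgue's theorem. The case of polynomial growth is known to be elementary; see \cite{AOP}.

The idea here is to exchange two variables. Let $G$ act diagonally on functions $\xi(x,g)$ on $G\times G$, and consider the norms
$$\Big\|\,g\mapsto\int|\xi(x,g)|\,dx\,\Big\|_{L^p}\qquad\text{and}\qquad\Big\|\,x\mapsto\int|\xi(x,g)|\,dg\,\Big\|_{L^p}.$$
In both, the action of $f\in C_c(G)$ is bounded by $\|\,|f|\,\|_{B^p_r}$. A Fredholm complex in the variable $x$ has an index in $K_*(B^p_r(G))$ for the first norm, and in $K_*(L^1(G))$ for the second. We use a complex whose first index is the canonical map. Its second index is then the required inverse.

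The complex comes from Lafforgue's homotopy \cite{L02,LICM}. It is his idea to contract a resolution of the trivial representation along geodesics, to conjugate by an exponential of the distance, to allow small exponential growth, and to change the norm once the weight is large. What we add is the exchange of variables, and a short treatment of this complex that covers all the geometries at once. We never compare the complex with $\gamma$, and its contraction needs no equivariance, even modulo compact operators.

Apart from textbook analysis, we quote only the following facts.
\begin{itemize}
\item Hyperbolic groups \cite{J,H} and semi-simple groups (\cite{CPS}; see also \cite[Chapter 4]{L02}) have property RD.
\item A semi-simple group acts properly and cocompactly by isometries on a CAT(0) space, namely its symmetric space or its locally finite building. A hyperbolic group has a contractible Rips complex \cite{BH,T}.
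\item K-theory of Banach algebras satisfies Bott periodicity and excision, and is continuous for closures of directed unions \cite{B,Ka}.
\end{itemize}
The argument does not identify the K-groups with equivariant K-homology, and we do not claim the extension to all of Lafforgue's class in \cite[Corollary 4.10]{LY}.

\section{The Banach algebras $A^p_s(G)$ and $B^p_r(G)$}

In this section, we replace $B^p_r(G)$ by an algebra whose norm depends only on $|f|$. Let $1\leq p\leq2$, and let $\ell$ be a continuous length function quasi-isometric to a word length. For $s\geq0$, let $A^p_s$ be the completion of $C_c(G)$ for the algebra norm $\|\,e^{s\ell}|f|\,\|_{B^p_r}$, and put $A^p=A^p_0$. There are canonical morphisms
$$L^1\longrightarrow A^p\longrightarrow B^p_r,$$
and the three algebras coincide when $p=1$. We give matrices the norm $\max_i\sum_j\|f_{ij}\|$. The next lemma is a form of Lafforgue's density principle \cite{L02}; see also \cite{N}.

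\begin{lem}\label{density}
Let $\cB$ and $\cB_s$, $0<s\leq1$, be Banach algebra completions of an algebra $D$, with $\|\cdot\|\leq\|\cdot\|_s\leq\|\cdot\|_{s'}$ for $s\leq s'$. Suppose that every matrix $f$ over $D$ with $\|f\|<1$ has spectral radius $<1$ over some $\cB_s$. Then $\varinjlim_{s\to0}K_*(\cB_s)\to K_*(\cB)$ is an isomorphism.
\end{lem}

{\bf Proof. }
If $u\in1+M_m(D)$ is invertible over $\cB$, choose $u'\in1+M_m(D)$ with $\|1-uu'\|<1$ and $\|1-u'u\|<1$. It follows that $u$ is invertible over $\cB_s$ for all small $s$. Invertibility is an open condition, so a single $s$ serves for a compact polyhedron of such elements.

Now $K_1$ and $K_0$ are, in the limit $m\to\infty$, the groups $\pi_0$ and $\pi_1$ of the open set of invertibles in $1+M_m(\cdot)$. Points, loops and homotopies in this set can be made piecewise affine with vertices in $1+M_m(D)$, keeping boundary values that already have this form. This gives both surjectivity and injectivity.
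\qed

\begin{prop}\label{rd}
(a) Every class in $K_*(A^p)$ comes from $K_*(A^p_s)$ for some $s\in(0,1]$.
\\(b) If $G$ has RD, then $K_*(A^p)\to K_*(B^p_r)$ is an isomorphism.
\\(c) If $G$ is finitely generated of polynomial growth, then $K_*(L^1)\to K_*(B^p_r)$ is an isomorphism.
\end{prop}

{\bf Proof. }
(a) For $f\in C_c(G)$ we have $\|f\|_{A^p_s}\to\|f\|_{A^p}$ as $s\to0$, so Lemma~\ref{density} applies.

(b) We first pass from $L^2$ to $L^p$, a step due to Lafforgue \cite[Theorem 4.4]{LY}. Let $\alpha=2-2/p$, and let $f,\eta\geq0$ with $f$ supported in $\{\ell\leq R\}$. With pointwise powers, two applications of H\"older's inequality give
$$\|f*\eta\|_{L^p}\leq\|f^p*\eta^p\|_{L^1}^{1-\alpha}\,\|f^{p/2}*\eta^{p/2}\|_{L^2}^{\alpha}\leq P(R)\|f\|_{L^p}\|\eta\|_{L^p},$$
where $P$ is an RD polynomial for $\ell$. So for any matrix $f$ over $C_c(G)$ supported in $\{\ell\leq R\}$,
$$\|f^{*j}\|_{A^p}\leq P(jR)\|f^{*j}\|_{L^p}\leq P(jR)\|f\|_{B^p_r}^{j-1}\|f\|_{L^p}.$$
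The spectral radius of $f$ over $A^p$ is therefore at most $\|f\|_{B^p_r}$. Apply Lemma~\ref{density} to the constant family $\cB_s=A^p$.

(c) Argue in the same way from $\|f\|_{L^1}\leq\#\{\ell\leq R\}\,\|f\|_{L^p}$.
\qed

\section{A weight and a contraction}

In this section, we prove the two geometric lemmas that we need. Let $G$ be of one of the first three kinds in Theorem~\ref{main}. Let $Y$ be the symmetric space, the building or a Cayley graph, with a base vertex or point $o$. Put $\ell(x)=d_Y(o,xo)$ and $d(x,y)=\ell(x^{-1}y)$. Balls grow at most exponentially, so we can fix $T\geq1$ with $e^{-T\ell}\in L^1(G)$. The word \emph{near} means within a bounded distance. Such bounds, and the constants $C$, may depend on radii already chosen, but not on points of $G$.

For $x\in G$ choose a geodesic from $o$ to $xo$. For integers $0\leq i<\ell(x)$ choose $x_i\in G$ with $x_io$ near the point of this geodesic at distance $i$ from $o$. Put $x_i=x$ for $i\geq\ell(x)$, and $\gamma_x=\{x_i:i\geq0\}$. If $y$ is near $\gamma_x$, then $y$ is near $x_i$ for $i=\ell(y)+O(1)$, and
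\begin{equation}\label{tube}
\ell(y)=\ell(x)-d(x,y)+O(1).
\end{equation}
If $z$ is near $x$, then $\gamma_z$ is near $\gamma_x$, by convexity or by thinness of triangles.

The first lemma is the part of strong bolicity \cite{L02,MY} that we use. For hyperbolic groups we get it by the averaging familiar from proofs of boundary amenability \cite[Section 5.3]{BO}. An averaged distance also appears in \cite{L12}.

\begin{lem}\label{weight}
There is a continuous $\rho_0:G\to\R$ such that $\rho_0-\ell$ is bounded and, for every $R$,
$$\rho_0(x)-\rho_0(y)-\rho_0(a^{-1}x)+\rho_0(a^{-1}y)\longrightarrow0\qquad(x\to\infty)$$
uniformly for $\ell(a)\leq R$ and $d(x,y)\leq R$.
\end{lem}

{\bf Proof. }
We take $\rho_0=\tilde d(1,\cdot)$, where $\tilde d$ is a left invariant function such that $\tilde d-d$ is bounded and
\begin{equation}\label{four}
\tilde d(a,x)-\tilde d(a,y)-\tilde d(b,x)+\tilde d(b,y)=O(1/r)
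\end{equation}
when $d(a,b),d(x,y)\leq R$ and $r=d(a,x)$ is large.

If $Y$ is CAT(0), take $\tilde d=d$. The sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides, so
$$|d(a,x)^2-d(a,y)^2-d(b,x)^2+d(b,y)^2|\leq2R^2.$$
Each of the four distances satisfies $d^2=2rd-r^2+O(1)$, and (\ref{four}) follows.

Suppose that $Y$ is a Cayley graph with $\delta$-thin triangles. For $z\in G$, let $\kappa(z)$ be the least $k$ such that $z$ lies on a geodesic from a vertex within $k$ of $a$ to a vertex within $k$ of $x$. Put
$$m_{a,x}(z)=\max\{0,\ \min(d(a,z),d(z,x))-\kappa(z)-2\delta\}.$$
Quadrilaterals are $2\delta$-thin, so $m_{a,x}$ is supported within $2\delta$ of a geodesic $[a,x]$, hence on $O(r)$ points. Its mass is at least $r^2/C$ for large $r$, because $\kappa=0$ on $[a,x]$. Moving $a$ and $x$ by at most $R$ changes each value by at most $2R$. So the normalized measure $\mu_{a,x}=m_{a,x}/\|m_{a,x}\|_1$ changes by $O(1/r)$ in $\ell^1$. Define
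$$\tilde d(a,x)=\sum_z\mu_{a,x}(z)\big(d(a,z)+d(z,x)\big),$$
and $\tilde d(a,x)=d(a,x)$ if $m_{a,x}=0$. Then $d\leq\tilde d\leq d+4\delta$. In each term of (\ref{four}), the bracket being averaged is $r+O(1)$ on the supports of all four measures. We may therefore replace these measures by $\mu_{a,x}$ at a cost $O(1/r)$, and then the four terms cancel.
\qed
\\

We now introduce chains. Let $X=Y$ in the CAT(0) case, and let $X$ be a contractible Rips complex in the hyperbolic case. Put $n=\dim X$.
\begin{itemize}
\item If $X$ is a cell complex, $E_k$ is the space of finite complex $k$-chains with the $\ell^2$ norm. A \emph{function} on $X$ is a function on the set of cells.
\item If $X$ is a symmetric space, $E_k$ is the space of compactly supported $k$-currents, that is $(n-k)$-forms, of Sobolev class $H^k$, with the invariant Sobolev norm. A \emph{function} on $X$ is a smooth function.
\end{itemize}
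In both cases $G$ acts continuously and unitarily on the pre-Hilbert space $E=\bigoplus_{k=0}^nE_k$. The action commutes with the bounded boundary operator $\partial$ and preserves the total mass $\eps:E_0\to\C$. We extend $\eps$ by zero to $E$. A \emph{cycle} is a chain killed by $\partial$ and $\eps$.

Choose a compactly supported function $\chi\geq0$ on $X$ whose translates satisfy $\int_G\chi_x\,dx=1$. For $v\in E$ put
$$|v|(x)=\|\chi_xv\|,\qquad\text{so that}\qquad|v|(x)\leq C\|v\|,\quad\|v\|\leq\int_G|v|(x)\,dx.$$
We say that $v$ \emph{lives} on a set if $|v|$ vanishes outside it. The chains living within $R$ of $x$ form a Hilbert space $E(x,R)$, which is preserved by functions. By properness, $\chi_y\chi_x$ and $\chi_y\partial\chi_x$ vanish unless $y$ is near $x$. For any function $\varphi$, the commutator $[\partial,\varphi]$ is compact on $E(x,R)$. Indeed, either this space is finite dimensional, or the commutator has order zero and Rellich's lemma applies.

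A locally bounded Borel function $b$ on $G$ gives a function $\hat b=\int b(y)\chi_y\,dy$ on $X$, and
\begin{equation}\label{mult}
\|\hat b\,v\|\leq C\sup_{d(x,y)\leq R}|b(y)|\cdot\|v\|\qquad(v\in E(x,R)).
\end{equation}
Put $\rho=\hat\rho_0$, and let $\theta_i=\hat1_{\{\ell<i\}}$ be the radial cut-offs.

Every cycle is a boundary. For a cell complex this is contractibility. For $X\cong\R^n$, let $K$ be the Euclidean adjoint of $\partial$ composed with convolution by a cut-off fundamental solution of the Laplacian. Then $K$ gains one derivative, and for a cycle $c$ the cycle $c-\partial Kc$ is smooth. It bounds by the Poincar\'e lemma with compact supports. By Baire's theorem and the open mapping theorem, for each $R$ there is thus a bounded linear map filling the cycles in $E(1,R)$ by chains in some $E(1,R')$. Its translates do the same around every $x\in G$, with the same constants. We call them \emph{local fillings}.

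Fix $w\in E_0$ with $\eps(w)=1$, and write $w\eps$ for the operator $v\mapsto\eps(v)w$.

\begin{lem}\label{contraction}
There is a linear map $h:E\to E$ of degree $1$ with
$$\partial h+h\partial=1-w\eps,$$
such that for every $R$ and every $v\in E(x,R)$, the chain $hv$ lives near $\gamma_x$ and $\sup|hv|\leq C\|v\|$.
\end{lem}

{\bf Proof. }
Partition $G$ into Borel sets $U_z\subset\{d(z,\cdot)\leq1\}$, where $z$ runs over a maximal $1$-separated set, and put $\varphi_z=\hat1_{U_z}$. Suppose that $h$ is defined in degrees below $k$. For $v\in E_k$ and a given $z$,
$$c=(1-w\eps-h\partial)\varphi_zv$$
is a cycle living near $\gamma_z$, with $\sup|c|\leq C\|\varphi_zv\|$. We cut it into local cycles.

If $k\geq1$, then $\partial(\theta_ic)=[\partial,\theta_i]c$ lives near $z_i$; let $b_i$ be its local filling. If $k=0$, put $b_i=\eps(\theta_ic)\,z_iw$, and note that $\int|c|\leq C\|\varphi_zv\|$ in this case. In both cases
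$$c_i=(\theta_{i+1}-\theta_i)c-b_{i+1}+b_i\qquad(i\geq0)$$
is a cycle living near $z_i$, of norm at most $C\|\varphi_zv\|$. These cycles vanish for $i>\ell(z)+C$, and their sum is $c$. Let $h^zv$ be the sum of their local fillings. Only boundedly many of these overlap at any point. So $h^zv$ lives near $\gamma_z$, $\sup|h^zv|\leq C\|\varphi_zv\|$, and $\partial h^zv=c$.

Put $hv=\sum_zh^zv$. If $v\in E(x,R)$, only boundedly many $z$ contribute, and all of them are near $x$. This completes the induction.
\qed

\section{An index map and independence of $p$}

In this section, we construct the inverse of $K_*(L^1)\to K_*(A^p)$ and deduce Theorem~\ref{main}. We begin with the classical difference construction \cite{ABS}. Let $\cL$ be a unital Banach algebra with a closed ideal $J$, and with orthogonal idempotents $1_0+\dots+1_n=1$ that define degrees.

\begin{defi}
A Fredholm complex over a unital Banach algebra $A$ consists of a continuous unital morphism $\pi:A\to\cL$ of degree $0$ and an element $\partial\in\cL$ of degree $-1$ such that $\partial^2=0$, $[\partial,\pi(A)]\subset J$, and $\partial h+h\partial-1\in J$ for some $h\in\cL$ of degree $1$.
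\end{defi}

\begin{lem}\label{index}
A Fredholm complex defines an index map $K_*(A)\to K_*(J)$, natural in $A$ and in $(\cL,J)$. It is constant along paths on which $\partial$ and each $\pi(f)$ are norm continuous.
\end{lem}

{\bf Proof. }
Let $e$ be an idempotent matrix over $A$. Put $\bar e=\pi(e)$ and $\Phi=\bar e(\partial+h)\bar e$. Modulo $J$ we have
\begin{equation}\label{square}
\Phi^2=\bar e+(\bar eh\bar e)^2,
\end{equation}
and the last term is nilpotent because it raises the degree. So $\Phi$ is an isomorphism modulo $J$ from the even part of $\bar e$ to its odd part. The index of $e$ is the relative class
$$[\bar e_{\rm ev},\bar e_{\rm odd},\Phi]\in K_0(\cL\to\cL/J)=K_0(J).$$
It does not depend on $h$, since the possible $h$ form a convex set. It is additive, natural, and invariant under homotopies of $e$. If $\partial'$ is a differential close to $\partial$, then $h(\partial'h+h\partial')^{-1}$ contracts $\partial'$ modulo $J$ and depends continuously on $\partial'$. This gives constancy along paths. To include $K_1$, apply $C(S^1,\cdot)$ to all the algebras and use $K_0(C(S^1,A))=K_0(A)\oplus K_1(A)$.
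\qed
\\

Keep the notation of Section 3. Fix $p\in(1,2]$, and let $q$ stand for $1$ or $p$. If $G$ is not discrete, we adjoin the unit $\delta_1$ to $C_c(G)$ and to its completions, without changing notation. The unitized $B^q_r$ is still a closed subalgebra of $B(L^q(G))$, since limits of convolutions by continuous functions of compact support are compact on $L^q(\{\ell\leq1\})$ and the identity is not.

Let $V$ be the space of continuous compactly supported maps $\xi$ from $G$ to some $E(1,R)$. Write $|\xi|(x,g)=\|\chi_x\xi(g)\|$, and define
$$N_q(\xi)=\Big\|\,g\mapsto\int|\xi|(x,g)\,dx\,\Big\|_{L^q},\qquad
N'(\xi)=\Big\|\,x\mapsto\int|\xi|(x,g)\,dg\,\Big\|_{L^p}.$$
Operators on $E$, including the elements $a\in G$, act on $V$ pointwise. They commute with the translations $\lambda(a)\xi=\xi(a^{-1}\cdot)$ and with the convolutions $\lambda(f)$. Both $a$ and $\lambda(a)$ are isometric for all three norms.

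For an operator $S$ on $E$ that maps each $E(1,R)$ boundedly into some $E(1,R')$, its \emph{kernel} is the least function $k$ with $\|\chi_yS\chi_xv\|\leq k(y,x)\|\chi_xv\|$ for all $v$. It is lower semicontinuous, and $|Sv|(y)\leq\int k(y,x)|v|(x)\,dx$. By Schur's test,
\begin{equation}\label{schur}
\|S\|_{N_q}\leq\sup_x\int k\,dy,\qquad\|S\|_{N'}\leq\max\Big\{\sup_x\int k\,dy,\ \sup_y\int k\,dx\Big\}.
\end{equation}

Let $\cF$ be the algebra of bounded finite rank operators $F$ on $E$ with $F=\theta_iF\theta_i$ for some $i$. Given a non-empty set $\Sigma\subset\{N_1,N_p,N'\}$, take the operators on $V$ bounded for each norm in $\Sigma$, and complete this algebra for the maximum of the operator norms. In the completion, let $J_\Sigma$ be the closed span of the $F\lambda(f)$ with $F\in\cF$ and $f\in C_c(G)$. Let $\cL_\Sigma$ be the closed subalgebra of those $S$ with $SJ_\Sigma+J_\Sigma S\subset J_\Sigma$. It contains the degree projections of $E$.

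\begin{lem}\label{corner}
For any rank one idempotent $F\in\cF$, the map $f\mapsto F\lambda(f)$ identifies $K_*(J_\Sigma)$ with $K_*(B^p_r)$ if $\Sigma=\{N_p\}$, and with $K_*(L^1)$ otherwise. The identification does not depend on $F$.
\end{lem}

{\bf Proof. }
The bounded idempotent $F$ projects $V$ onto the maps $g\mapsto\eta(g)v$, where $v$ is a fixed chain. On these maps $N_q$ is a multiple of $\|\eta\|_{L^q}$, and $N'$ is a multiple of $\|\eta\|_{L^1}$. So the closure $\cB$ of $F\lambda(C_c(G))$ is $B^p_r$ or $L^1$, as stated. The algebra $\cF$ is a directed union of matrix algebras, whose minimal idempotents have rank one and are all equivalent. Hence $J_\Sigma$ is the closure of a directed union of algebras $M_m(\cB)$ under corner inclusions.
\qed
\\

For $t>0$ and $0\leq u\leq1$ define
$$\partial_t=e^{t\rho}\partial e^{-t\rho},\qquad h_t=e^{t\rho}he^{-t\rho},\qquad Q_t=e^{t\rho}w\eps\,e^{-t\rho},$$
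$$\pi_u(f)=\int f(a)\,e^{u\rho}ae^{-u\rho}\,\lambda(a)\,da.$$
Then $\pi_u$ is multiplicative and $\partial_th_t+h_t\partial_t=1-Q_t$.

\begin{prop}\label{fredholm}
(a) For $\Sigma=\{N_q\}$, $t>0$ and $0\leq u\leq s\leq1$, the pair $(\pi_u,\partial_t)$ is a Fredholm complex over $A^q_s$, depending continuously on $(u,t)$.
\\(b) The pair $(\pi_0,\partial_T)$ is a Fredholm complex over $A^p$ for $\Sigma=\{N'\}$, and over $A^q$ for $\Sigma=\{N',N_q\}$.
\end{prop}

{\bf Proof. }
We treat all cases together, with $(u,t)=(0,T)$ whenever $N'\in\Sigma$.

\emph{Boundedness.} By (\ref{mult}), $\rho-\ell(x)$ is bounded on $E(x,R)$ uniformly in $x$. So by Lemma~\ref{contraction} and (\ref{tube}), the kernels of $\partial_t$, $h_t$ and $Q_t$ are at most
\begin{equation}\label{kernels}
C\,1_{d(x,y)\leq C},\qquad Ce^{-td(x,y)}1_{d(y,\gamma_x)\leq C},\qquad Ce^{-t\ell(x)}1_{\ell(y)\leq C}.
\end{equation}
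Their integrals in $y$ are bounded for every $t>0$; for $h_t$ this is a geometric series along $\gamma_x$. Their integrals in $x$ are bounded for $t=T$. So (\ref{schur}) applies.

Put $\beta_a=\rho-a\rho a^{-1}=\hat b$, where $b(x)=\rho_0(x)-\rho_0(a^{-1}x)$. Then $e^{u\rho}ae^{-u\rho}=e^{u\beta_a}a$. We have $|b(x)|\leq\ell(a)+C$, and by (\ref{mult}) the operator $\beta_a-b(x)$ is bounded on $E(x,R)$ uniformly in $a$ and $x$. Therefore
$$|\pi_u(f)\xi|(x,g)\leq C\int e^{u\ell(a)}|f(a)|\,|\xi|(a^{-1}x,a^{-1}g)\,da.$$
Integrating in \emph{either} variable leaves a convolution by $e^{u\ell}|f|$ in the other. Hence
$$\|\pi_u(f)\|_{N_q}\leq C\|f\|_{A^q_u},\qquad\|\pi_0(f)\|_{N'}\leq C\|f\|_{A^p}.$$
Differentiation in $t$ or $u$ only inserts the bounded factors $\rho-\ell(x)$ or $\beta_a$ in these estimates. So $\partial_t$, and $\pi_u(f)$ for $f\in C_c(G)$, are locally Lipschitz in the parameters. Continuity for all $f$ follows by density.

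\emph{The operators lie in $\cL_\Sigma$, and $Q_t\in J_\Sigma$.} We use the following remark.
\begin{quote}
$(*)$ If $F_a$ is a norm continuous, compactly supported family of compact operators on $E$, and $F_a=\theta_iF_a\theta_i$ for a fixed $i$, then $\int F_a\lambda(a)\,da\in J_\Sigma$.
\end{quote}
Indeed, such a family is a uniform limit of sums $\sum_jf_j(a)F_j$ with $F_j\in\cF$ and with all supports in fixed compact sets. On these operators the Hilbert operator norm dominates our norms, by (\ref{schur}).

Let $F\in\cF$. Then $\partial_tF$, $F\partial_t$ and $h_tF$ belong to $\cF$. If $S$ is $Fh_t$ or $Q_t$, its kernel has the third bound in (\ref{kernels}). By (\ref{schur}), $S$ is then the limit of $S\theta_i\in\cF$. Finally, $\pi_u(f)F$ and $F\pi_u(f)$ lie in $J_\Sigma$ by $(*)$. Here we use that the product, on either side, of a compact operator with a strongly continuous unitary representation is norm continuous.

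\emph{Commutators.} It suffices to consider continuous $f$ of compact support. Since $a\partial_ta^{-1}=e^{-t\beta_a}\partial_te^{t\beta_a}$,
$$[\partial_t,\pi_u(f)]=\int f(a)\,S_a\,a\,\lambda(a)\,da,\qquad S_a=[\partial_t,e^{(u-t)\beta_a}]\,e^{t\beta_a}.$$
By Lemma~\ref{weight} and (\ref{mult}), the norm of $\beta_a-b(x)$ on $E(x,R)$ tends to $0$ as $x\to\infty$, uniformly for $a$ in the support of $f$. The scalar $b(x)$ is bounded and commutes with $\partial_t$. So the kernel of $S_a$, which is supported near the diagonal, tends to $0$ at infinity uniformly in $a$. By (\ref{schur}), the commutator is the limit of $\int f(a)S_a\theta_i\,a\,\lambda(a)\,da$. The operator $S_a\theta_i$ is norm continuous in $a$, and it is compact because commutators of $\partial$ with functions are compact on each $E(x,R)$. So these integrals lie in $J_\Sigma$ by $(*)$.
\qed

\begin{prop}\label{canonical}
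For $\Sigma=\{N_q\}$, the index map of $(\pi_0,\partial_T)$ is the canonical map $K_*(A^q)\to K_*(B^q_r)$.
\end{prop}

{\bf Proof. }
By Proposition~\ref{rd}(a), it suffices to consider an idempotent matrix $e$ over $A^q_s$, or over $C(S^1,A^q_s)$, with $0<s\leq1$. By Proposition~\ref{fredholm}(a) we may deform $(\pi_0,\partial_T)$ to $(\pi_s,\partial_s)$. Now $\pi_s$ and $\partial_s$ commute exactly. Moreover $Q_s$ is an idempotent, $Q_s\partial_s=0$, and $Q_s\pi_s(f)=Q_s\lambda(f)$ because $\eps$ is invariant.

Append the range of $Q_s$ in degree $-1$, with $Q_s$ as the last differential. The augmented complex is contracted exactly by $h_s$ and the inclusion of this range. The idempotents $\bar e=\pi_s(e)$ and $Q_s\lambda(e)$ form a chain map on it. So (\ref{square}) holds exactly for the augmented complex, and gives an isomorphism
$$\bar e_{\rm ev}\cong\bar e_{\rm odd}\oplus Q_s\lambda(e)$$
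over $\cL_\Sigma$ which reduces to $\Phi$ modulo $J_\Sigma$. The index of $e$ is therefore $[Q_s\lambda(e)]$. For large $i$, the operator $F=Q_s\theta_i$ is a rank one idempotent in $\cF$ with $FQ_s=Q_s$ and $Q_sF=F$. Hence $[Q_s\lambda(e)]=[F\lambda(e)]$, and Lemma~\ref{corner} concludes.
\qed
\\

{\bf Proof of Theorem~\ref{main}. }
All the groups are unimodular. So $f\mapsto[g\mapsto f(g^{-1})]$ is an anti-automorphism of $L^1$, and by duality an isometric anti-isomorphism from $B^p_r$ to $B^{p'}_r$, where $1/p+1/p'=1$. Transposition of matrices identifies the K-theory of an algebra with that of its opposite. We may thus assume $1<p\leq2$, the case $p=1$ being trivial. Groups of polynomial growth are covered by Proposition~\ref{rd}(c).

In the other cases, consider the canonical maps
$$K_*(L^1)\xrightarrow{\ i\ }K_*(A^p)\xrightarrow{\ j\ }K_*(B^p_r).$$
By Proposition~\ref{rd}(b), $j$ is an isomorphism. Let $I:K_*(A^p)\to K_*(L^1)$ be the index map of $(\pi_0,\partial_T)$ for $\Sigma=\{N'\}$. The pair $(\cL_\Sigma,J_\Sigma)$ for $\Sigma=\{N',N_q\}$ maps to the pairs for $\{N'\}$ and for $\{N_q\}$. By Lemma~\ref{corner}, these two maps induce the identity of $K_*(L^1)$ and the canonical map $K_*(L^1)\to K_*(B^q_r)$. Naturality of the index and Proposition~\ref{canonical} now show that
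$$K_*(A^q)\longrightarrow K_*(A^p)\xrightarrow{\ I\ }K_*(L^1)\longrightarrow K_*(B^q_r)$$
is the canonical map. For $q=1$ this reads $Ii={\rm id}$. For $q=p$ it reads $jiI=j$, so $iI={\rm id}$. Hence $ji$ is an isomorphism.
\qed
\\

{\bf Remark. }
Property RD enters only in Proposition~\ref{rd}(b), where a bound $e^{o(R)}$ would serve as well as a polynomial. For $p=2$ this is observed in \cite{MTY}, where such a bound is proved for all cocompact lattices in semi-simple groups. If one quotes that bound, the RD assumption on lattices can be dropped from Theorem~\ref{main}.

\section{Open problems}

We end with two questions that the method leaves unanswered.
\begin{enumerate}
\item Can one do without Lemma~\ref{weight}? For instance, is $K_*(L^1)\to K_*(A^p)$ an isomorphism for every group with a finite classifying space and a bounded combing by geodesics?
\item Does property RD alone imply the conclusion of Theorem~\ref{main}? This is a special case of a question in \cite{LY}.
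\end{enumerate}

\end{document}
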